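# A short proof of the persistent hub theorem for eigenvector preferential attachment trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dey recently proved that a random tree grown by eigenvector centrality develops a single persistent hub, and found the almost-sure asymptotics of its degrees, Perron eigenvalue and Perron vector. We give a much shorter proof of the full theorem. It uses one standard martingale inequality, followed by a deterministic argument along a fixed sample path.

## 1. Introduction

Fix a tree $T_{t_0}$ on $[t_0]=\{1,\dots,t_0\}$, where $t_0\ge2$. Fix $\alpha\in(0,1]$ and put $\beta=1-\alpha$. Let $\lambda_t$ be the largest adjacency eigenvalue of $T_t$, let $v(t)$ be its positive unit eigenvector, and set
$$S_t=\sum_u v_u(t),\qquad \kappa_t=\frac1{S_t}\sum_u v_u(t)^3 .$$
To form $T_{t+1}$, join the new vertex $t+1$ to a vertex $J_t\in[t]$. Given the history $\mathcal F_t$, we have $J_t=u$ with probability
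$$a_t(u)=\alpha\,\frac{v_u(t)}{S_t}+\frac{\beta}{t}.$$
Let $d_u(t)$ be the degree of $u$, let $D^\star_t\ge D^{\star\star}_t$ be the two largest degrees, and let $N_k(t)$ count the vertices of degree $k$. With the convention $0^0=1$, put
$$\theta=\frac23,\qquad \gamma=\Big(\frac{9\alpha}{10}\Big)^{1/3},\qquad \operatorname{geom}_b(k)=\frac{b^{k-1}}{(1+b)^k}\quad(k\ge1).$$

**Theorem 1** (Dey [2, Theorem 1.1]). *Almost surely, the following hold as $t\to\infty$.*

*(a) One vertex $h$ is the unique vertex of maximum degree for all large $t$, and*
$$D_t^\star\sim\lambda_t^2,\qquad D_t^{\star\star}\sim2\lambda_t,\qquad \lambda_t\sim\gamma t^{1/3}.$$

*(b) We have*
$$\frac{S_t}{\lambda_t}\to\frac{1+\theta}{\sqrt2},\qquad \lambda_t\kappa_t\to\frac1{2(1+\theta)},\qquad v_h(t)^2\to\frac12,\qquad \sum_{u\sim h}v_u(t)^2\to\frac12,$$
*and, for every $k\ge1$,*
$$A_k(t):=\frac1{S_t}\sum_{u:\,d_u(t)=k}v_u(t)\to\frac{\theta}{1+\theta}\operatorname{geom}_{\beta+\theta}(k).$$

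*(c) For every $k\ge1$,*
$$\frac{N_k(t)}t\to\pi_k:=\frac{\alpha}{1+\theta}\operatorname{geom}_{\beta+\theta}(k)+\frac{\beta+\theta}{1+\theta}\operatorname{geom}_\beta(k).$$
*The conditional law, given $T_t$, of the degree of a uniform vertex converges to $\pi$ in total variation. So does its unconditional law.*

### Previous work

Adami, Ebadi and Nattagh-Najafi [1] introduced the model with $\alpha=1$ and predicted the exponents $2/3$ and $1/3$. To my knowledge, the only previous proof of Theorem 1 is Dey's.

That proof reaches $\lambda_t\asymp t^{1/3}$ through three different supermartingale constructions and a preliminary bound $\lambda_t\gtrsim t^{1/7}$. It identifies the possible hubs by stochastic approximation and confines their degrees to a window by an excursion argument. It then excludes ties by a one-step perturbation analysis of a Schur complement, up to and including an exit time. Estimates with random constants are localized by stopping times throughout.

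### What is new

The contribution is a simpler, self-contained proof, for every seed and every $\alpha\in(0,1]$. There are four changes.

1. **One martingale estimate.** Lemma 2 is uniform over vertices and time intervals. With it, no process has to be stopped or localized.
2. **Direct growth estimates.** The easy bound $\log t=O(\lambda_t)$ and one induction show that all late vertices have degree $O(\lambda_t)$. The order $t^{1/3}$ follows in a few lines (Section 3).
3. **A deterministic dichotomy.** In every tree, $a(u)\le 1/(\lambda^2-d_u)$. Hence a vertex that falls far enough behind never recovers (Section 4). This replaces both the stochastic approximation and the excursion argument.
4. **Ties without matrix perturbation.** Walk counts only increase with time, which bounds the total variation of all the error terms at once. One application of Cauchy–Schwarz gives the repulsion between competitors (Section 5).

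Several ideas come from [2]: the inequality in Lemma 3(ii), the comparison of late vertices with their ancestors, the imbalance vector $Y$ together with the principle that repulsion and noise make it grow, and the shell computation of Section 6. Everything we use from them is proved below.

**Notation.** We write $\mathbb E_s=\mathbb E(\,\cdot\mid\mathcal F_s)$ and $\Delta x_s=x_{s+1}-x_s$. For a set $U$, we write $v(U)=\sum_{u\in U}v_u$ and $a_s(U)=\sum_{u\in U}a_s(u)$. We set $a_s(u)=0$ for $s<u$. Sums $\sum_{s<t}$ start at $t_0$, the norm $|\cdot|$ is Euclidean, and the time is omitted when it is clear.

## 2. Two lemmas

The first lemma is the usual exponential supermartingale bound (see [3, 4]) combined with a union bound. We use Ville's inequality [6]: a nonnegative supermartingale started at $1$ ever exceeds $x$ with probability at most $1/x$.

**Lemma 2.** *For $u\ge1$ and $s\ge t_0$, let $X_s^u\in[-1,1]$ be $\mathcal F_{s+1}$-measurable. Almost surely, for every $\varepsilon>0$ there is $C_\varepsilon<\infty$ such that, for all $u\ge1$ and $t\ge r\ge t_0$,*
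$$\Big|\sum_{s=r}^{t-1}\big(X^u_s-\mathbb E_sX^u_s\big)\Big|\le\varepsilon\sum_{s=r}^{t-1}\mathbb E_s\big[(X^u_s)^2\big]+C_\varepsilon\log(ur).$$

*Proof.* It suffices to treat one rational $\varepsilon\le1$. Let $\zeta=\pm\varepsilon$. Since $e^x\le1+x+x^2$ on $[-1,1]$, the process
$$\exp\sum_{s=r}^{t-1}\Big(\zeta\big(X_s^u-\mathbb E_sX_s^u\big)-\varepsilon^2\,\mathbb E_s\big[(X_s^u)^2\big]\Big),\qquad t\ge r,$$
is a supermartingale started at $1$. It ever exceeds $(ur)^K$ with probability at most $(ur)^{-K}$. The sum of these bounds over $u\ge1$, $r\ge2$ and both signs tends to $0$ as $K\to\infty$. So almost surely some $K$ works for all $u,r$ and both signs. Take $C_\varepsilon=K/\varepsilon$. ∎

A single sequence is the case $u=1$. If $0\le X\le1$, then $X^2\le X$. In that case $\sum X_s^u$ equals $\sum\mathbb E_sX_s^u$ up to a factor $1\pm\varepsilon$ and an additive error $C_\varepsilon\log(ur)$. In particular, taking $X_s^u=\mathbf 1\{J_s=u\}$ gives, for all $u\le t$,
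$$|d_u(t)-\Lambda_u(t)|\le\varepsilon\Lambda_u(t)+C_\varepsilon\log t,\qquad\text{where }\Lambda_u(t)=\sum_{s<t}a_s(u).\tag{1}$$

**Convention.** We apply Lemma 2 to countably many families. They are indexed by deterministic parameters: a finite vertex set $I$, a rational $\delta$, a vertex $h$, an integer $k$. A variable $X_s$ is set to $0$ until the vertices it refers to exist.

Fix a sample path on which all these applications hold. The parameters may now be chosen according to the path, and $\mathbb E_s$ is simply the average over $J_s$ with weights $a_s$. Positive constants $c,C$, and those implicit in $O(\cdot)$ and $\asymp$, may depend on the path but not on time.

**Lemma 3.** *Consider a rooted tree with $t\ge2$ vertices, parent map $p$ and adjacency matrix $M$.*

*(i) If the maximum degree is $D$, then $\sqrt D\le\|M\|\le2\sqrt D$. The same holds for forests.*

*(ii) $\kappa\ge\lambda/(4t)$.*

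*(iii) Attaching a leaf to $u$ increases $\lambda$ by at least $v_u^2/(2\lambda)$, and hence $\lambda^2$ by at least $v_u^2$.*

*(iv) If a non-root vertex $u$ and all its descendants have degree at most $D\le\lambda^2/4$, then*
$$\frac1\lambda\le\frac{v_u}{v_{p(u)}}\le\frac1{\lambda-2D/\lambda}\le\frac2\lambda .$$

*(v) Every vertex $u$ satisfies $(\lambda^2-d_u)\,v_u\le S$ and $(\lambda^2-d_u)\,a(u)\le1$.*

*Proof.* (i) For the lower bound, $|Me_u|^2=d_u$. For the upper bound, write $M=P+P^\top$, where $(Px)_u=x_{p(u)}$ and $(Px)_u=0$ at a root. Then $|Px|^2\le D|x|^2$.

(ii) Summing over non-root vertices $u$ and using Cauchy–Schwarz,
$$\frac{\lambda^2}4=\Big(\sum_u v_uv_{p(u)}\Big)^2\le S\sum_u v_uv_{p(u)}^2\le S\lambda\sum_w v_w^3=\lambda S^2\kappa\le\lambda t\kappa .$$

(iii) Extend $v$ by the value $v_u/\lambda$ at the new leaf. Its Rayleigh quotient is
$$\frac{\lambda+2v_u^2/\lambda}{1+v_u^2/\lambda^2}\ge\lambda+\frac{v_u^2}{2\lambda}.$$

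(iv) We have $\lambda v_u=v_{p(u)}+\sum_{w:\,p(w)=u}v_w$. By induction from the leaves, the last sum lies between $0$ and $2Dv_u/\lambda$.

(v) The matrix $M^2$ has diagonal entries $d_u$, and its other entries are $0$ or $1$. Hence $\lambda^2v_u\le d_uv_u+S$. The sum of row $u$ counts the vertices at distance $1$ or $2$ from $u$, so $\lambda^2\le t$. Together these give $(\lambda^2-d_u)\,a(u)\le\alpha+\beta=1$. ∎

## 3. The order of growth

**Proposition 4.** *We have $\lambda_t\asymp S_t\asymp t^{1/3}$. There is $n\ge t_0$ such that, for $t\ge n$,*
$$\max_{u>n}d_u(t)=O(\lambda_t),\qquad \sum_{u\le n}v_u(t)^2\ge\frac19 .\tag{2}$$
*Moreover, for all $t\ge r\ge t_0$,*
$$\sum_{s=r}^{t-1}\frac1{S_s}\le C\big(\lambda_t^2-\lambda_r^2+\log r\big).\tag{3}$$

*Proof.* **Step 1: $\log t=O(\lambda_t)$.** By Lemma 3(iii), $\Delta\lambda_s\ge X_s:=v_{J_s}(s)^2/(2\lambda_s)$. By Lemma 3(ii),
$$\mathbb E_sX_s\ge\frac{\alpha\kappa_s}{2\lambda_s}\ge\frac{\alpha}{8s}.$$
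Lemma 2 gives $\lambda_t\ge c\log t-C$.

**Step 2: late vertices have small degree.** For any vertex $w$, we have $\lambda_s\ge\sqrt{d_w(s)}$, so
$$\sum_{s<t}\frac{\mathbf 1\{J_s=w\}}{\lambda_s}\le\sum_{j=1}^{d_w(t)}j^{-1/2}\le2\lambda_t .$$
By Lemma 2 and Step 1, $\sum_{s<t}a_s(w)/\lambda_s\le C\lambda_t$, uniformly in $w\le t$.

Root the trees at vertex $1$. Suppose that a vertex $u$ with $t_0<u\le t$ satisfies
$$v_u(s)\le 2v_{p(u)}(s)/\lambda_s\tag{4}$$
for $u\le s<t$. Then $a_s(u)\le2a_s(p(u))/\lambda_s+1/s$ at these times. Summing, and using (1) and Step 1, gives $d_u(t)\le C_0\lambda_t$, where $C_0$ depends on neither $u$ nor $t$.

Choose $n\ge t_0$ with $\lambda_n\ge8C_0$. If (4) holds whenever $n<u\le s<t$, then
$$d_u(t)\le C_0\lambda_t\le\lambda_t^2/8\qquad(n<u\le t).\tag{5}$$
The descendants of a vertex $u>n$ have larger labels, so Lemma 3(iv) now gives (4) for $s=t$. By induction, (4) and (5) hold for all $u>n$ at all times.

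**Step 3: early vertices carry mass.** By (4), (5) and $d_w\le\lambda^2$,
$$\sum_{u>n}v_u^2\le\frac4{\lambda^2}\sum_wd_wv_w^2\le4\sum_{w\le n}v_w^2+\frac12\sum_{w>n}v_w^2 .$$
This completes the proof of (2). It follows that $\max_uv_u\ge c$, so $\kappa\ge c^3/S$ and $S\ge\lambda\max_uv_u\ge c\lambda$. To get (3), apply Lemma 2 to $v_{J_s}(s)^2$. This variable is at most $\Delta(\lambda_s^2)$ and has conditional mean at least $\alpha\kappa_s$.

**Step 4: the exponent.** Since $S_s\le\sqrt s$, inequality (3) with $r=t_0$ gives $t=O(\lambda_t^4)$.

By (4), a vertex at distance $j$ from $[n]$ has $v_u\le(2/\lambda)^j$. There are at most $n\lambda^2$ vertices at distance $1$ and, by (5), at most $C_0n\lambda^3$ at distance $2$. Thus
$$S\le n+2n\lambda+4C_0n\lambda+8t/\lambda^3=O(\lambda).$$
Now (3) gives $t/\lambda_t=O(\lambda_t^2)$, that is, $\lambda_t\ge ct^{1/3}$.

Finally, $a_s(u)\le1/S_s=O(s^{-1/3})$ uniformly in $u$. By (1), $D_t^\star=O(t^{2/3})$, and Lemma 3(i) gives $\lambda_t=O(t^{1/3})$. ∎

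## 4. A vertex that falls behind never recovers

Put $G_i(t)=\lambda_t^2-d_i(t)\ge0$. Call $i$ a *leader* if $G_i(t)/\lambda_t$ is bounded, and let $I$ be the set of leaders. By (2), $I\subseteq[n]$.

**Proposition 5.** *For $t\ge n$ we have $\max_{u\notin I}d_u=O(\lambda)$ and $v(I)\ge c$. In particular, $I$ is nonempty.*

*Proof.* Let $i\in[n]\setminus I$. Suppose that $G_i(s)\ge K\lambda_s$ for $r\le s<t$, where $r\ge n$. By Lemma 3(v), $a_s(i)\le1/(K\lambda_s)$ at these times. Lemma 2, inequality (3) and $S\asymp\lambda$ give
$$d_i(t)-d_i(r)\le\frac2K\sum_{s=r}^{t-1}\frac1{\lambda_s}+C\log r\le\frac12\big(\lambda_t^2-\lambda_r^2\big)+C_1\log r,$$
where $K$ is now fixed sufficiently large. Neither $K$ nor $C_1$ depends on $r$ or $t$.

Since $i$ is not a leader, we can choose $r\ge n$ with $G_i(r)\ge K\lambda_r+C_1\log r$. Then $\lambda_r\ge K$, because $G_i(r)\le\lambda_r^2$. For this $r$, the supposition above implies
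$$G_i(t)\ge K\lambda_r+\frac12\big(\lambda_t^2-\lambda_r^2\big)\ge K\lambda_r+\lambda_r(\lambda_t-\lambda_r)\ge K\lambda_t .$$
By induction, these inequalities hold for every $t\ge r$.

The first of them gives $G_i(t)\ge\lambda_t^2/3$ for large $t$. By Lemma 3(v), $v_i(t)\to0$ and $a_t(i)=O(t^{-2/3})$. By (1), $d_i(t)=O(t^{1/3})$. Both claims now follow from (2). ∎

## 5. There is only one leader

**Proposition 6.** $|I|=1$.

*Proof.* Suppose that $m=|I|\ge2$. We construct a vector measuring the imbalance between the leaders, show that it is bounded, and then show that it cannot stay bounded. Throughout, $t\ge n$.

Let $M_F$ be the adjacency matrix of the forest induced on $F=[t]\setminus I$. For $i\in I$, let $\chi_i$ be the indicator vector of the neighbors of $i$ in $F$, and let $\chi=\sum_{i\in I}\chi_i$.

Let $w_{k,i}$ count the walks of length $k$ from $i$ to $I$ whose interior vertices all lie in $F$. For $k\ge2$ we have $w_{k,i}=\langle\chi_i,M_F^{k-2}\chi\rangle$. Define
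$$W_i=\sum_{k\ge1}w_{k,i}\,\lambda^{1-k}=w_{1,i}+\langle\chi_i,(\lambda-M_F)^{-1}\chi\rangle .$$
The series converges because $\|M_F\|<\lambda$, by the Perron–Frobenius theorem. Let $\Pi$ be the orthogonal projection of $\mathbb R^I$ onto the vectors with sum zero, and put
$$Y_t=\Pi W(t),\qquad \xi_t=\begin{cases}\Pi e_{J_t}/\lambda_t,&J_t\in I,\\ 0,&J_t\notin I,\end{cases}\qquad \eta_t=\Delta Y_t-\xi_t .$$
These definitions make sense for any fixed finite set $I$, as our convention requires. By Propositions 4 and 5, $a_t(I)\asymp1/\lambda_t$. Hence
$$\mathbb E_t|\xi_t|^2=\Big(1-\frac1m\Big)\frac{a_t(I)}{\lambda_t^2}\asymp\frac1t .\tag{6}$$

**Step 1: $Y$ is bounded, and the errors $\eta$ are small.** We claim that
$$|Y_t|=O(1),\qquad\sum_{s=n}^{t-1}|\eta_s|=O(\log t).\tag{7}$$

Apart from the walks $i\to u\to i$, every walk counted with $k\le3$ is a path between two vertices of $I$, and so lies in $T_n$. Therefore $w_{1,i}$, $w_{3,i}$ and $w_{2,i}-d_i$ do not depend on $t$. Since every $i\in I$ is a leader, the vector $w_2=(w_{2,i})_{i\in I}$ satisfies $|\Pi w_2|=O(\lambda)$.

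Write $W=w_2/\lambda+R$. By Proposition 5 and Lemma 3(i), $\mu:=\|M_F\|=O(\sqrt\lambda)$. Also $|\chi_i|\le\lambda$, so $w_{k,i}\le m\lambda^2\mu^{k-2}$ for $k\ge4$. Thus
$$0\le R_i\le\sum_{k\ne2}k\,w_{k,i}\,\lambda^{1-k}\le C+m\lambda\sum_{k\ge4}k\,(\mu/\lambda)^{k-2}=O(1).\tag{8}$$
So $Y=\Pi w_2/\lambda+\Pi R$ is bounded.

The walk counts never decrease with time, and $\lambda_{t+1}^{1-k}\ge\lambda_t^{1-k}(1-k\,\Delta\log\lambda_t)$. By (8), $\Delta R_i(t)\ge-C\Delta\log\lambda_t$. The downward steps of $R_i$ up to time $t$ therefore total $O(\log t)$. Since $R_i$ is bounded, so do its upward steps. Finally,
$$\eta_t=\Big(\frac1{\lambda_{t+1}}-\frac1{\lambda_t}\Big)\Pi w_2(t+1)+\Pi\,\Delta R(t),$$
and the first term has norm $O(\Delta\log\lambda_t)$. This proves (7).

**Step 2: the steps $\xi$ push $Y$ outward.** We claim that
$$\mathbb E_t\langle Y_t,\xi_t\rangle\ge c\,|Y_t|^2\,t^{-2/3}.\tag{9}$$

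The matrix $Q=\lambda-M$ is positive semidefinite, and $Qv=0$. Let $f$ equal $1$ on $I$ and $(\lambda-M_F)^{-1}\chi$ on $F$. Then $Qf$ vanishes on $F$ and equals $\lambda-W_i$ at $i\in I$. Writing $\overline W$ for the mean of the $W_i$, we get
$$\sum_{i\in I}v_i(\lambda-W_i)=\langle v,Qf\rangle=0,\qquad \langle f,Qf\rangle=m(\lambda-\overline W).\tag{10}$$

For $i\in I$, take $g=e_i+\chi_i/\lambda$. A tree has no triangles and $i$ is a leader, so
$$\langle g,Qg\rangle=\lambda-\frac{|\chi_i|^2}{\lambda}\le\frac{G_i+m}{\lambda}=O(1).$$
Cauchy–Schwarz for the form $Q$ gives
$$(\lambda-W_i)^2=\langle g,Qf\rangle^2\le\langle g,Qg\rangle\langle f,Qf\rangle\le C(\lambda-\overline W).$$
Since $|Y|^2\le\sum_i(\lambda-W_i)^2$, the first identity in (10) and Proposition 5 yield
$$\sum_{i\in I}v_i\,(W_i-\overline W)=v(I)\,(\lambda-\overline W)\ge c|Y|^2 .$$
The coordinates $W_i-\overline W$ of $Y$ sum to zero, so the uniform part of $a_t$ contributes nothing to $\mathbb E_t\langle Y_t,\xi_t\rangle$. That expectation therefore equals $\frac{\alpha}{\lambda S}\sum_{i\in I}v_i(W_i-\overline W)$, which proves (9).

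**Step 3: the contradiction.** For rational $\delta>0$, take Huber's function [5],
$$\Phi(y)=\begin{cases}|y|^2/(2\delta),&|y|\le\delta,\\ |y|-\delta/2,&|y|>\delta.\end{cases}$$
It is convex and $1$-Lipschitz, with gradient $y/\max(\delta,|y|)$. Put $Z_t=\Phi(Y_t+\xi_t)-\Phi(Y_t)$, so that $|Z_t|\le|\xi_t|\le1/\lambda_t\le1$. Below, $c$ and $C$ do not depend on $\delta$.

Let $t$ be so large that $1/\lambda_t\le\delta/2$. If $|Y_t|\le\delta/2$, then by (9) and (6),
$$\mathbb E_tZ_t=\frac{2\,\mathbb E_t\langle Y_t,\xi_t\rangle+\mathbb E_t|\xi_t|^2}{2\delta}\ge\frac c{\delta t}.$$
If $|Y_t|>\delta/2$, then by convexity and (9),
$$\mathbb E_tZ_t\ge\frac{\mathbb E_t\langle Y_t,\xi_t\rangle}{\max(\delta,|Y_t|)}\ge c\,\delta\,t^{-2/3}.$$
In both cases, $\mathbb E_tZ_t\ge c/(\delta t)$ once $t$ is large enough in terms of $\delta$.

Now use the Lipschitz property, then Lemma 2 for $Z$ with $\varepsilon=1$, and then (6) and (7):
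$$\begin{aligned}\Phi(Y_t)-\Phi(Y_n)&\ge\sum_{s=n}^{t-1}\big(Z_s-|\eta_s|\big)\\&\ge\sum_{s=n}^{t-1}\big(\mathbb E_sZ_s-\mathbb E_s|\xi_s|^2-|\eta_s|\big)-O_\delta(1)\\&\ge\Big(\frac c\delta-C\Big)\log t-O_\delta(1).\end{aligned}$$
For small $\delta$ this tends to infinity, although $Y_t$ is bounded. This is a contradiction. ∎

## 6. Proof of Theorem 1

Write $I=\{h\}$. We have shown that
$$d_h=\lambda^2-O(\lambda),\qquad\max_{u\ne h}d_u=O(\lambda),\qquad\lambda\asymp S\asymp t^{1/3}.$$
So $h$ is eventually the unique vertex of maximum degree, and $D^\star_t\sim\lambda_t^2$. It remains to compute the constants.

**The Perron vector.** Root the tree at $h$. Let $L_1$, $L_2$ and $L_3$ be the sets of vertices at distance $1$, $2$ and *at least* $3$ from $h$. Lemma 3(iv) with $D=C\lambda$ gives, uniformly,
$$v_u\sim\frac{v_h}{\lambda}\ \text{ on }L_1,\qquad v_u\sim\frac{v_h}{\lambda^2}\ \text{ on }L_2,\qquad v_u=O(\lambda^{-3})\ \text{ on }L_3.\tag{11}$$
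The sum of $v_u^2$ over $L_1$ is thus asymptotic to $v_h^2$. The sum over $L_2\cup L_3$ is $O(t/\lambda^4)=o(1)$. Hence $v_h^2\to1/2$ and $\sum_{u\sim h}v_u^2\to1/2$. Since $\max_{u\ne h}v_u\to0$, we also get $\sum_uv_u^3\to2^{-3/2}$. Summing (11) gives
$$S=\lambda v_h\big(1+|L_2|/\lambda^3+o(1)\big).\tag{12}$$

**The eigenvalue.** We have $v(L_1)=\lambda v_h$, and the uniform part of the attachment rule is negligible on $\{h\}\cup L_1$. So
$$a_t(L_1)\sim\alpha\lambda v_h/S\sim\lambda\,a_t(h).$$
By (1), $\Lambda_h\sim d_h\sim\lambda^2$. The set $L_2$ grows exactly when $J_s\in L_1$. Lemma 2 and comparison with an integral give
$$|L_2|\sim\sum_{s<t}a_s(L_1)\sim\sum_{s<t}\Lambda_h(s)^{1/2}\,\Delta\Lambda_h(s)\sim\tfrac23\Lambda_h(t)^{3/2}\sim\theta\lambda_t^3 .\tag{13}$$
By (12), $S/\lambda\to(1+\theta)/\sqrt2$, and therefore $\lambda\kappa\to1/(2(1+\theta))$. Also
$$a_t(L_1)\to q:=\frac{\alpha}{1+\theta}=\theta\gamma^3 .$$
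Inserting this into (13) gives $qt\sim\theta\lambda_t^3$, that is, $\lambda_t\sim\gamma t^{1/3}$.

**The second-largest degree.** Now (11) gives, uniformly,
$$a_t(u)\sim\theta\gamma t^{-2/3}\ \text{ on }L_1,\qquad t\,a_t(u)\to\beta+\theta\ \text{ on }L_2,\qquad t\,a_t(u)\to\beta\ \text{ on }L_3.\tag{14}$$
The distance of a vertex from $h$ never changes. So by (1), all degrees in $L_2\cup L_3$ are $O(\log t)$, and
$$d_u(t)=2\gamma\big(t^{1/3}-u^{1/3}\big)+o(t^{1/3})\qquad\text{uniformly for }u\in L_1.\tag{15}$$
Thus $D_t^{\star\star}\le(2+o(1))\lambda_t$, and any fixed neighbor of $h$ gives the matching lower bound. This completes (a).

**Degree counts.** Let $(L,\rho,b)$ be either $(L_2,\,q,\,\beta+\theta)$ or $(L_3,\,1-q,\,\beta)$. The conditional probability that the new vertex lands in $L$ tends to $\rho$. Let $t\,x_k(t)$ be the number of vertices of degree $k$ in $L$, with $x_0=0$. This count changes by at most $1$ per step. By (14) and Lemma 2,
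$$t\,x_k(t)=\sum_{s<t}\big(\rho\,\mathbf 1\{k=1\}+b\,x_{k-1}(s)-b\,x_k(s)\big)+o(t).\tag{16}$$

Put $\ell_0=0$ and $\ell_k=\rho\operatorname{geom}_b(k)$, so that $(1+b)\ell_k=\rho\,\mathbf 1\{k=1\}+b\,\ell_{k-1}$. We show by induction on $k$ that $x_k\to\ell_k$. Assume that $x_{k-1}\to\ell_{k-1}$, and let $z_t=\sum_{s<t}(x_k(s)-\ell_k)$. Then (16) reads
$$\Delta z_t=x_k(t)-\ell_k=-b\,z_t/t+o(1).$$
Hence $|z_{t+1}|\le|z_t|+o(1)$, so $z_t=o(t)$. The same display then gives $x_k(t)\to\ell_k$.

Since $|L_1|=o(t)$, adding the two classes gives
$$N_k(t)/t\to q\operatorname{geom}_{\beta+\theta}(k)+(1-q)\operatorname{geom}_\beta(k)=\pi_k .$$
The $\pi_k$ sum to $1$, so the convergence holds in total variation by Scheffé's lemma. Bounded convergence gives the same for the unconditional law. This proves (c).

**The centrality profile.** Fix $k$ and $\varepsilon\in(0,1)$. By (15), for large $t$ every vertex of degree $k$ in $L_1$ has label greater than $(1-\varepsilon)t$. Since $d_h(t)\sim\gamma^2t^{2/3}$, such vertices make up at most a fraction $\varepsilon+o(1)$ of $L_1$. As $\varepsilon$ is arbitrary, (11) shows that $L_1$ contributes $o(1)$ to $A_k(t)$. So does $\{h\}\cup L_3$, because $v_h+v(L_3)=O(1)$. Only $L_2$ remains, and
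$$A_k(t)=\frac{v_h}{\lambda^2S}\;q\,t\operatorname{geom}_{\beta+\theta}(k)+o(1)\to\frac{\theta}{1+\theta}\operatorname{geom}_{\beta+\theta}(k).$$
This completes (b), and with it the proof of Theorem 1. ∎
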